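\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{An invariant Fatou component with historic behavior in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study polynomial maps of $\C^2$ that preserve the four lines bounding a square and
have dissipative hyperbolic saddles at its corners. We show that there are such maps, extending
holomorphically to $\PP^2$, for which the heteroclinic cycle of saddles attracts an invariant
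Fatou component. The time averages of every orbit in this component diverge, and they accumulate
on an explicit quadrilateral of measures. This settles the question of whether a periodic Fatou
component of an endomorphism of $\PP^2$ can have historic behavior. Moreover, the only recurrent
points in the limit set of the component are the four hyperbolic saddles.
\end{abstract}

\section{Background}

The Fatou set of a holomorphic self-map is the largest open set on which its iterates form a
normal family, and the connected components of this set are the Fatou components. For a rational
map of the sphere, a periodic component is an attracting basin, a parabolic basin or a rotation
domain. For endomorphisms of $\PP^2$ the classification is incomplete. An invariant component is
called recurrent if some orbit in it accumulates at one of its points. These components were
classified by Forn{\ae}ss and Sibony \cite{FS} and Ueda \cite{U}. Non-recurrent components were
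studied in \cite{W,JL,LP,BFP}. Lyubich and Peters \cite{LP} proved that if all limits of the
iterates have the same image, then this image is a fixed point or a curve on which the map acts as
an irrational rotation. For transcendental automorphisms of $\C^2$ there are components with two
disjoint limit images at infinity \cite{BBS}; in those examples there are exactly two limit maps.

An orbit has \emph{historic behavior} if its time averages do not converge. In dimension one this
never happens in the Fatou set, and by \cite{LP} it does not happen in periodic Fatou components of
moderately dissipative H\'enon maps. Berger and Biebler \cite{BB} constructed Fatou components with
historic behavior in dimension two, and these components are wandering. Astorg and Boc Thaler
\cite{AB} gave further examples, in which orbits alternate between two fixed points tangent to the
identity. They expected their components to be wandering too, but did not decide this, and they
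observed that a periodic one would be of a new kind (see Section~1.4 of the arXiv version of
\cite{AB}). This leaves the following problem: \emph{can a periodic Fatou component of an
endomorphism of $\PP^2$ have historic behavior?}

We prove that it can. The limit set of our component contains no indifferent periodic point and no
rotation. It consists of four hyperbolic saddles and of orbits connecting them in a cycle. For
flows, attracting heteroclinic cycles are the classical source of divergent averages
\cite{Ga,Ta}. There the time lag between two nearby orbits is multiplied at every saddle, which
is incompatible with normality. For a map, the phase at which an orbit crosses a fundamental domain
affects the length of its next stay near a saddle, and we use this feedback to keep all lags
bounded. An invariant component contains a path from a point to its image, so the feedback must
work for a whole circle of phases at once. We achieve this by making the phases rotate by the
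golden mean from one saddle to the next.

Several ingredients come from earlier work. Fatou components were obtained from attractors of a
limiting return map in \cite{ABDPR}, and Pisot numbers were used to make such return maps converge
in \cite{AB}. Both papers concern parabolic points. Our return map is a dissipative separatrix map,
of the kind studied for periodically forced heteroclinic cycles in \cite{AHL,LR}.

\section{Notation and Results}

Throughout the paper we fix a real number $\lambda>1$ and a Pisot number $\nu$, that is, an
algebraic integer greater than $1$ whose other conjugates lie in the open unit disk. Any integer
$\nu\ge2$ will do. We put $\mu=\lambda^{-\nu}$, so that
\begin{equation}\label{dis}
\lambda\mu<1 .
\end{equation}
The corners of the unit square are
\[
O_0=(0,0),\quad O_1=(1,0),\quad O_2=(1,1),\quad O_3=(0,1)\qquad(\text{indices mod }4),
\]
and $L_k$ is the complex projective line through $O_k$ and $O_{k+1}$. The rotation
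$\rho(x,y)=(y,1-x)$ sends $O_{k+1}$ to $O_k$. A polynomial map of $\C^2$ of degree at least two is
\emph{regular} if it extends holomorphically to $\PP^2$. Equivalently, its homogeneous part of top
degree vanishes only at the origin.

\begin{defn}
Let $\Omega$ be a Fatou component of a regular polynomial map $f$. A {\bf limit map} is a locally
uniform limit $h:\Omega\to\PP^2$ of iterates $f^{n}$ along a sequence $n\to\infty$. The
{\bf limit set} of $\Omega$ is the union of the images of all limit maps. We say that $\Omega$ has
{\bf historic behavior} if for every $z\in\Omega$ the measures
\[
\mathsf e_n(z)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(z)}
\]
fail to converge weakly.
\end{defn}

Consider the four distinct probability measures
\[
\omega_k=\frac{\nu^3\delta_{O_k}+\nu^2\delta_{O_{k-1}}+\nu\,\delta_{O_{k-2}}+\delta_{O_{k-3}}}
{\nu^3+\nu^2+\nu+1}.
\]
Our main theorem is the following.

\begin{thm}\label{main}
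For every sufficiently large odd integer $D$ there is a regular polynomial map $f$ of degree $D$,
with real coefficients, for which each $O_k$ is a fixed saddle with eigenvalues $\lambda$ and $\mu$,
and which has a Fatou component $\Omega=f(\Omega)$ with the following properties.
\begin{itemize}
\item[(a)] For every $z\in\Omega$ the set of accumulation points of $\mathsf e_n(z)$ is the union of
the four segments $[\omega_k,\omega_{k+1}]$. In particular, $\Omega$ has historic behavior.
\item[(b)] The limit maps are the four constants $O_k$ and four families of non-constant maps
$h_{k,a}:\Omega\to L_k$, $a\in\R$. They satisfy
\[
f\circ h_{k,a}=h_{k,a+1},\qquad \lim_{a\to-\infty}h_{k,a}=O_k,\qquad
\lim_{a\to+\infty}h_{k,a}=O_{k+1}.
\]
\item[(c)] The component $\Omega$ is non-recurrent, and the forward orbit of every point of its
limit set converges to one of the saddles $O_k$.
\end{itemize}
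\end{thm}

By (b), the image of a limit map depends on the limit map. This is the situation asked about in
\cite[Question~30]{LP}.

The conclusions depend only on the behavior of $f$ to first order along the lines $L_k$. We encode
this behavior as follows.

\begin{defn}\label{edge}
A pair $(g,m)$ of real-analytic functions near $[0,1]$ is {\bf admissible} if
\begin{equation}\label{ends}
g(0)=0,\quad g(1)=1,\quad g'(0)=m(1)=\lambda,\quad g'(1)=m(0)=\mu,
\end{equation}
if $g'>0$ and $m>0$ on $[0,1]$, and if $g(x)>x$ on $(0,1)$. When $g$ and $m$ are polynomials, a
polynomial map $f$ has {\bf edge data} $(g,m)$ if each of the four maps
$f_k=\rho^k\circ f\circ\rho^{-k}$ has the form
\begin{equation}\label{form}
f_k(x,y)=\big(g(x)+O(y),\ y\,(m(x)+O(y))\big),
\end{equation}
where $O(y)$ stands for a polynomial divisible by $y$.
\end{defn}

Since $f_k=\rho\circ f_{k-1}\circ\rho^{-1}$, such a map also satisfies
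\begin{equation}\label{form2}
f_k(x,y)=\big(x\,(m(1-y)+O(x)),\ 1-g(1-y)+O(x)\big).
\end{equation}
Thus the lines $L_k$ are invariant and $Df_k(0)=\operatorname{diag}(\lambda,\mu)$. The sides of the
square form a heteroclinic cycle $O_0\to O_1\to O_2\to O_3\to O_0$, whose saddles are dissipative by
\eqref{dis}.

\begin{thm}\label{criterion}
Suppose that a regular polynomial map $f$ has admissible edge data which are locked in the sense of
Definition~\ref{locked}. Then $f$ has an invariant Fatou component with properties (a), (b) and (c).
\end{thm}

The proof has a one-dimensional part and a two-dimensional part. In Section~\ref{one} we attach a
return map $R$ to an admissible pair and study its invariant curves. In Section~\ref{local} we show
that $R$ describes the passage of complex orbits from one saddle to the next, and in
Section~\ref{component} we prove Theorem~\ref{criterion}. In Section~\ref{existence} we construct
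maps that satisfy its hypotheses, which gives Theorem~\ref{main}. The small divisor iteration
needed for this is carried out in the appendix.

\section{One Dimension}\label{one}

\subsection{Set-up}

Let $(g,m)$ be admissible. Near $x=0$ define
\[
\sigma(x)=\lim_{j\to\infty}\lambda^jg^{-j}(x),\qquad P(x)=\prod_{j\ge1}\frac{\mu}{m(g^{-j}(x))},
\]
and near $x=1$ define
\[
\tau(x)=\lim_{j\to\infty}\mu^{-j}(1-g^j(x)),\qquad Q(x)=\prod_{j\ge0}\frac{m(g^j(x))}{\lambda}.
\]
The functions $\sigma$ and $\tau$ are the Koenigs coordinates. All four expressions converge
geometrically on small complex disks, and
\begin{equation}\label{fe}
\sigma\circ g=\lambda\sigma,\quad \tau\circ g=\mu\tau,\quad
(P\circ g)\,m=\mu P,\quad (Q\circ g)\,m=\lambda Q .
\end{equation}
They are the only analytic solutions of \eqref{fe} with
$\sigma'(0)=-\tau'(1)=P(0)=Q(1)=1$.

When $\re\theta$ is sufficiently negative we put
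\begin{equation}\label{XY}
X(\theta)=\sigma^{-1}(\lambda^\theta),\qquad Y(\theta)=\mu^\theta/P(X(\theta)).
\end{equation}
By \eqref{fe},
\begin{equation}\label{rec}
X(\theta+1)=g(X(\theta)),\qquad Y(\theta+1)=m(X(\theta))\,Y(\theta).
\end{equation}
These relations extend $X$ and $Y$ to all real $\theta$, and to all complex $\theta$ if $g$ and $m$
are polynomials. On the real line, $X$ is an increasing diffeomorphism onto $(0,1)$ and $Y$ is
positive. We call $\theta$ the phase of the point $X(\theta)$.

The \emph{transition functions} $\varphi,\psi$ of the pair are defined for large real $\theta$ by
\begin{equation}\label{trans}
Y(\theta)\,Q(X(\theta))=\lambda^{\varphi(\theta)},\qquad \tau(X(\theta))=\mu^{\psi(\theta)} .
\end{equation}
By \eqref{fe} and \eqref{rec}, $\varphi-\id$ and $\psi-\id$ have period $1$, so $\varphi$ and $\psi$
extend to real-analytic functions on $\R$. Also $\psi'>0$. The function $\psi$ is known as the
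Mather invariant of $g$; see \cite{Y}.

To any two such functions we attach the map
\begin{equation}\label{R}
R(\theta,v)=\big(\varphi(\theta)-\nu v,\ \psi(\theta)-\varphi(\theta)+\nu v\big).
\end{equation}
It commutes with $(\theta,v)\mapsto(\theta+1,v)$, and $\det DR=\nu\psi'(\theta)$. From now on
$\alpha=(\sqrt5-1)/2$.

\begin{defn}\label{locked}
A {\bf rotation curve} of $R$ is a real-analytic curve $Z(s)=(K(s),V(s))$, $s\in\R$, such that
$K-\id$ and $V$ have period $1$, $K'>0$, and $R(Z(s))=Z(s+\alpha)$. It is {\bf attracting} if
\begin{equation}\label{attr}
\int_0^1\log\big(\nu\psi'(K(s))\big)\,ds<0 .
\end{equation}
An admissible pair is {\bf locked} if its map $R$ has an attracting rotation curve.
\end{defn}

Let $H_b$ be the real Banach space of bounded holomorphic functions on $\{|\im s|<b\}$ which have
period $1$ and are real on $\R$, with the sup norm $\|\cdot\|_b$. We have
$|e^{2\pi in\alpha}-1|\ge1/|n|$ for all integers $n\neq0$. Fourier series therefore give, for each
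$w\in H_b$ of mean zero, a unique periodic holomorphic $u$ of mean zero such that
\begin{equation}\label{cohom}
u(s+\alpha)-u(s)=w(s),\qquad \|u\|_{b-d}\le Cd^{-2}\|w\|_b\quad(0<d<b),
\end{equation}
with an absolute constant $C$.

\subsection{Lemmas on the Transition Functions}

We first show that the transition functions can be prescribed freely.

\begin{lem}\label{realize}
Let $\varphi,\psi$ be real-analytic on $\R$, with $\varphi-\id$ and $\psi-\id$ of period $1$ and
$\psi'>0$. Then they are the transition functions of some admissible pair $(g,m)$. For $t\in\R$,
the admissible pair $(g,m_t)$, where $m_t(x)=m(x)\lambda^{t(g(x)-x)}$, has transition functions
$\varphi+t$ and $\psi$.
\end{lem}

\begin{proof}
Take two copies of $\R$ with coordinates $\sigma$ and $\tau$, and glue their positive half-lines
by identifying $\sigma=\lambda^\theta$ with $\tau=\mu^{\psi(\theta)}$. The result is a real-analytic
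manifold $M$ homeomorphic to a line. The maps $\sigma\mapsto\lambda\sigma$ and $\tau\mapsto\mu\tau$
both correspond to $\theta\mapsto\theta+1$, so they define an analytic diffeomorphism $g$ of $M$.

Every connected real-analytic manifold with a countable base embeds analytically in a Euclidean
space \cite{Gr}. Arc length then gives a global analytic coordinate $x$ on $M$. We normalize it so
that $x=0$ at $\sigma=0$ and $x=1$ at $\tau=0$. There are polynomials which are positive on $[0,1]$,
have integral $1$, and take any prescribed positive values at $0$ and $1$. Composing $x$ with the
primitive of such a polynomial, we arrange that $\sigma'(0)=-\tau'(1)=1$. Now $g$ meets the
requirements of Definition~\ref{edge}, its Koenigs coordinates are $\sigma$ and $\tau$, and the
second equation in \eqref{trans} holds.

Define a real-analytic function $\ell$ on $(0,1)$ by
$e^{\ell(X(\theta))}=\lambda^{\varphi(\theta)}\mu^{-\theta}$. It is holomorphic on some open set
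$W_0\subset\C$ containing $(0,1)$. Let $\Delta_0,\Delta_1$ be disjoint disks about $0$ and $1$, so
that $(W_0\cup\Delta_0)\cap(W_0\cup\Delta_1)=W_0$. The additive Cousin problem is solvable on every
open subset of $\C$ \cite[Theorem~1.4.5]{Ho}. Hence $\ell=\ell_1-\ell_0$ with $\ell_i$ holomorphic
on $W_0\cup\Delta_i$. Restrict to the real axis, take real parts, and add one affine function to
both terms so that $\ell_0(0)=\ell_1(1)=0$. Put $P=e^{\ell_0}$ and $Q=e^{\ell_1}$. On $(0,1)$ we
have $(Q/P)\circ g=(\lambda/\mu)\,Q/P$. Therefore the formulas
\[
m=\mu P/(P\circ g)\ \text{ near }[0,1),\qquad m=\lambda Q/(Q\circ g)\ \text{ near }(0,1]
\]
agree on $(0,1)$. They define a positive analytic function with $m(0)=\mu$ and $m(1)=\lambda$.
Equations \eqref{fe} hold, and
$Y\cdot Q(X)=\mu^\theta e^{\ell(X)}=\lambda^{\varphi}$.

Finally, replacing $m$ by $m_t$ multiplies $P(x)$ by $\lambda^{-tx}$ and $Q(x)$ by
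$\lambda^{t(1-x)}$. So it multiplies $Y$ by $\lambda^{tX}$ and $Y\cdot Q(X)$ by $\lambda^t$.
\end{proof}

Let $W\subset\C$ be an open rectangle that contains $[0,1]$ and is symmetric about $\R$. Denote by
$\mathcal A(W)$ the affine space of pairs of bounded holomorphic functions on $W$ which are real on
the real axis and satisfy \eqref{ends}. We give it the sup norm.

\begin{lem}\label{cont}
Let $(g_0,m_0)\in\mathcal A(W)$ be admissible. There are $r>0$ and a ball $\mathcal B$ about
$(g_0,m_0)$, consisting of admissible pairs, on which $(\varphi-\id,\psi-\id)$ is a continuous
function with values in $H_r\times H_r$.
\end{lem}

\begin{proof}
Under \eqref{ends}, admissibility is a $C^1$-open condition on $[0,1]$. On a small ball
$\mathcal B$, the expressions for $\sigma,P,\tau,Q$ converge on fixed disks at a uniform geometric
rate. So these functions, and also $\sigma^{-1}$, depend continuously on the pair.

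Choose a closed real interval $I$ of length $2$ on which \eqref{XY} applies. Choose an integer $n$
such that, for $(g_0,m_0)$, the set $X(I+n)$ lies inside the disk about $1$. By \eqref{rec}, the
functions $\tau(X(\theta+n))$ and $Y(\theta+n)Q(X(\theta+n))$ are formed from the functions above
and from $g,m$ by finitely many compositions, products and quotients. They are positive on $I$.
After shrinking $\mathcal B$, they are holomorphic on a fixed thin rectangle about $I$, they have
real parts bounded below there by a positive constant, and they depend continuously on the pair.
Taking logarithms and using periodicity gives the result.
\end{proof}

\subsection{Attracting Rotation Curves}

Choose $\gamma\in(0,1)$ with $\nu(1-\gamma^2)<1$, and put
\begin{equation}\label{model}
\psi_0(\theta)=\int_0^\theta\frac{1-\gamma^2}{|e^{2\pi is}-\gamma|^2}\,ds,\qquad
\varphi_0(\theta)=\theta+\alpha+\nu\big(\psi_0(\theta-\alpha)-\theta\big).
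\end{equation}
The Poisson kernel has mean $1$, so $\psi_0-\id$ and $\varphi_0-\id$ have period $1$. Substitution
in \eqref{R} shows that $K(s)=s$, $V(s)=\psi_0(s-\alpha)-s$ is a rotation curve for
$(\varphi_0,\psi_0)$. It is attracting, because
\begin{equation}\label{neg}
\int_0^1\log(\nu\psi_0'(s))\,ds=\log\big(\nu(1-\gamma^2)\big)<0 .
\end{equation}
This curve survives perturbation if one real parameter is adjusted.

\begin{prop}\label{kam}
Let $r>0$ be such that $\psi_0-\id\in H_r$. There are a neighborhood $\mathcal U$ of
$(\varphi_0,\psi_0)$ in $(\id+H_r)^2$ and a continuous function $c:\mathcal U\to\R$ such that, for
every $(\varphi,\psi)\in\mathcal U$, the map $R$ attached to $(\varphi+c(\varphi,\psi),\psi)$ has an
attracting rotation curve. Moreover, $c(\varphi_0+t,\psi_0)=-t$ for small real $t$.
\end{prop}

The proof is in the appendix. The next lemma shows that an attracting rotation curve controls
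nearby complex orbits, even in the presence of summable errors. We write
$T_b=\{(s,w)\in\C^2:|\im s|<b,\ |w|<b\}$.

\begin{lem}\label{stable}
Let $(K,V)$ be an attracting rotation curve of $R$. There are $b>0$, $C_0>0$ and $p\in H_b$ such
that
\[
\Psi(s,w)=\big(K(s),\ V(s)+e^{p(s)}w\big)
\]
is holomorphic and injective on $T_b$, and the following holds for all small $\varepsilon>0$. Let
$(\theta_k,v_k)$ be a finite or infinite sequence with
\[
(\theta_0,v_0)\in\Psi(T_\varepsilon),\qquad
\sum_k\big|(\theta_{k+1},v_{k+1})-R(\theta_k,v_k)\big|\le\varepsilon .
\]
Then $(\theta_k,v_k)=\Psi(s_k,w_k)$, where
\begin{equation}\label{shadow}
|w_k|\le C_0\varepsilon,\qquad |s_k-k\alpha-s_0|\le C_0\varepsilon .
\end{equation}
If the sequence is infinite, then $s_k-k\alpha$ converges.
\end{lem}

\begin{proof}
On a thin strip $\re K'>0$, so $\Psi$ is injective for any $p$. The map
$\Psi^{-1}\circ R\circ\Psi$ sends $(s,0)$ to $(s+\alpha,0)$. It therefore has the form
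\[
(s,w)\mapsto\big(s+\alpha+O(w),\ \kappa(s)w+O(w^2)\big),
\]
with uniform bounds by periodicity. Comparing determinants gives
\[
\kappa(s)=\nu\psi'(K(s))\,\frac{K'(s)e^{p(s)}}{K'(s+\alpha)e^{p(s+\alpha)}} .
\]
By \eqref{cohom} we can choose $p$ so that $\log\kappa$ is constant. This constant is the integral
in \eqref{attr}, so $0<\kappa<1$.

Let $\varepsilon_k$ be the $k$-th term of the sum in the statement. There are $b'<b$ and $C$ such
that, if $(s_k,w_k)\in T_{b'}$ and $\varepsilon$ is small, then $(s_{k+1},w_{k+1})\in T_b$ is
defined and
\[
|w_{k+1}|\le\tfrac{1+\kappa}2|w_k|+C\varepsilon_k,\qquad
|s_{k+1}-s_k-\alpha|\le C(|w_k|+\varepsilon_k).
\]
Summing these inequalities, we bound $\sum|w_k|$ and $\sum|s_{k+1}-s_k-\alpha|$ by
$C_0\varepsilon$, up to and including a first exit from $T_{b'}$. If $(C_0+1)\varepsilon<b'$, no
exit can occur. Both conclusions follow.
\end{proof}

\section{The Dynamics in Two Complex Dimensions}

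\subsection{Local Dynamics Near a Saddle}\label{local}

Let $f$ be a polynomial map with admissible edge data $(g,m)$. We divide the trip from one saddle to
the next into a bounded number of steps along an invariant line and a long passage near a
dissipative saddle. This is the scheme used for Lotka--Volterra flows by Afraimovich, Moses and
Young \cite[Section~4]{AMY}, who bound the distance to the attractor after a passage by a power of
the distance before it. We need an asymptotic formula in place of that bound, and we need it for
complex orbits.

Near the origin we use the coordinates
\[
(\xi,\eta)=\Phi(x,y)=\big(\sigma(x)\,Q(1-y),\ \tau(1-y)\,P(x)\big).
\]
The map $\Phi$ preserves both axes, and $D\Phi(0)$ is the identity.

\begin{lem}\label{normal}
For each $k$, near the origin,
\[
\Phi\circ f_k\circ\Phi^{-1}(\xi,\eta)=\big(\lambda\xi\,(1+O(\xi\eta)),\ \mu\eta\,(1+O(\xi\eta))\big).
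\]
\end{lem}

\begin{proof}
Since $f_k$ preserves both axes, the quotients $(\xi\circ f_k)/\xi$ and $(\eta\circ f_k)/\eta$ are
holomorphic. By \eqref{form}, their values on $y=0$ are
\[
\frac{\sigma(g(x))}{\sigma(x)}=\lambda,\qquad \frac{m(x)P(g(x))}{P(x)}=\mu .
\]
By \eqref{form2}, their values on $x=0$ are
\[
\frac{m(1-y)\,Q(g(1-y))}{Q(1-y)}=\lambda,\qquad \frac{\tau(g(1-y))}{\tau(1-y)}=\mu .
\]
A holomorphic function that vanishes on both axes is divisible by $\xi\eta$.
\end{proof}

Fix $\delta>0$ so small that Lemma~\ref{normal} holds on a neighborhood of the bidisk
$B=\{|\xi|,|\eta|\le\delta\}$ and that \eqref{XY} applies when $|\lambda^\theta|\le\delta$. Fix an
integer $l$ with $\lambda^{l+4}\le\delta/2$. Put
\[
E(\theta,u)=\Phi^{-1}(\lambda^\theta,\mu^{\theta+u}),\qquad
\mathcal D=\{(\theta,v):|\re\theta-l|\le4,\ |\im\theta|\le r_*,\ |v|\le v_*\}.
\]
Informally, $E(\theta,u)$ is a point which leaves the saddle with phase $\theta$ after a stay of
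length $u$.

\begin{thm}\label{passage}
Let $v_*>0$, and let $r_*>0$ be sufficiently small. There is an integer $n_*$ such that the
following holds for all large $N$, all $k$ and all $(\theta,v)\in\mathcal D$. If $n\ge n_*$ and the
number
\[
\theta'=\varphi(\theta)-\nu(N+v)+n
\]
satisfies $\re\theta'\le l+4$, then $\rho\circ f_k^n(E(\theta,N+v))$ lies in $\Phi^{-1}(B)$ and has
coordinates
\begin{equation}\label{pass}
\xi_n=\lambda^{\theta'}\big(1+O(\mu^N)\big),\qquad
\eta_n=\mu^{\psi(\theta)+n}\big(1+O(\mu^N)\big).
\end{equation}
The implied constants do not depend on $N$, $n$, $k$, $\theta$ or $v$.
\end{thm}

\begin{proof}
Choose $n_*$ so that, for real $\theta\in[l-4,l+4]$, the point $(0,1-X(\theta+n_*))$ lies in
$\Phi^{-1}(B)$ and has $|\eta|<\delta/2$. If $r_*$ is small, this remains true on $\mathcal D$,
equations \eqref{trans} hold at $\theta+n_*$, and $m(X(\theta+i))\ne0$ for $0\le i\le n_*$.

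Inverting $\Phi$ to first order in $\eta$ and using \eqref{XY}, we get
\[
E(\theta,N+v)=\big(X(\theta)+O(\mu^N),\ Y(\theta)\mu^{N+v}(1+O(\mu^N))\big).
\]
By \eqref{form} and \eqref{rec}, the image $(x,y)$ of this point under $f_k^{n_*}$ is given by the
same expression with $\theta+n_*$ in place of $\theta$. Now
$\Phi(\rho(x,y))=(\sigma(y)Q(x),\tau(x)P(y))$. Hence \eqref{trans} and $\mu=\lambda^{-\nu}$ give
\eqref{pass} for $n=n_*$. In particular $\xi_{n_*}\eta_{n_*}=O(\mu^N)$.

Since $\rho\circ f_k=f_{k+1}\circ\rho$, the later steps are governed by Lemma~\ref{normal} for as
long as $(\xi_n,\eta_n)\in B$. By \eqref{dis}, for large $N$ each such step multiplies
$|\xi_n\eta_n|$ by at most $(1+\lambda\mu)/2<1$. The sum of $|\xi_n\eta_n|$ over these steps is
therefore $O(\mu^N)$, and the product of all the error factors is $1+O(\mu^N)$. Thus \eqref{pass}
holds at time $n$ if the orbit was in $B$ at times $n_*,\dots,n-1$. If $\re\theta'\le l+4$, then
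\eqref{pass} shows in turn that $(\xi_n,\eta_n)\in B$. Since $\re\theta'$ increases with $n$, the
theorem follows by induction.
\end{proof}

\subsection{The Invariant Fatou Component}\label{component}

\begin{thm*}[Theorem~\ref{criterion}, restated]
Suppose that a regular polynomial map $f$ has admissible edge data which are locked. Then $f$ has an
invariant Fatou component with properties (a), (b) and (c).
\end{thm*}

Let us explain how the assumptions enter. Dissipativity makes each stay near a saddle about $\nu$
times longer than the previous one, which causes the averages to diverge. The Pisot property lets
integers follow this geometric growth with summable errors. Locking keeps nearby orbits in step. For
the time-one map of a flow, $\psi$ would be a translation and \eqref{attr} would fail, so it is
essential that $g$ distorts the phases.

\begin{proof}[Proof of Theorem~\ref{criterion}]
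Let $(K,V)$ be an attracting rotation curve, with its parameter shifted so that $K(0)=l$. Apply
Lemma~\ref{stable} to it, and apply Theorem~\ref{passage} with $v_*=1+\max_{\R}|V|$. Since
$K([-1,3])=[l-1,l+3]$, the arc $\Psi([-1,3]\times\{0\})$ lies in the interior of $\mathcal D$. Fix a
small $\varepsilon>0$ and put
\[
U_0=\{(s,w)\in T_\varepsilon:-\tfrac12<\re s<\tfrac32\}.
\]

Let $N_k$, $k\ge0$, be the trace of the algebraic integer $\nu^{k+k_0}$ from $\mathbb Q(\nu)$ to
$\mathbb Q$. It is an integer, and since $\nu$ is a Pisot number, $N_k-\nu^{k+k_0}$ is exponentially
small in $k+k_0$. Hence the numbers
\[
\varepsilon_k=|N_{k+1}-\nu N_k|+\mu^{N_k}
\]
have a sum that tends to $0$ as $k_0\to\infty$. We take $k_0$ large, depending on $\varepsilon$.
Define
\[
j_k=\lfloor k\alpha\rfloor,\qquad t_k=N_1+\dots+N_k-j_k\quad(t_0=0).
\]
For $(s_0,w_0)\in U_0$ let $(\theta_0,v_0)=\Psi(s_0,w_0)$ and
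$\iota(s_0,w_0)=E(\theta_0,N_0+v_0)$. The map $\iota$ is locally biholomorphic, so $U=\iota(U_0)$
is open and connected.

\smallskip
\emph{Step 1: the orbits of $U$.} We claim that there are holomorphic functions $\theta_k,v_k$ on
$U_0$ such that
\begin{gather}
\rho^k\circ f^{t_k}\circ\iota=E(\theta_k-j_k,\ N_k+v_k),\label{orbit}\\
(\theta_{k+1},v_{k+1})=R(\theta_k,v_k)+O(\varepsilon_k),\label{pseudo}
\end{gather}
where the implied constant is independent of $k$ and $k_0$.

Suppose that they have been constructed up to index $k$. For large $k_0$ the errors in
\eqref{pseudo} sum to at most $\varepsilon$, so \eqref{shadow} holds. Thus $(s_k-j_k,w_k)$ is
within $O(\varepsilon)$ of $[-\frac12,\frac52]\times\{0\}$, and therefore
$(\theta_k-j_k,v_k)=\Psi(s_k-j_k,w_k)\in\mathcal D$. We apply Theorem~\ref{passage} at this point,
with $N=N_k$ and $n=t_{k+1}-t_k=N_{k+1}-j_{k+1}+j_k$. The two exponents in \eqref{pass} are
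\begin{align*}
\theta'&=\varphi(\theta_k)-\nu v_k-j_{k+1}+(N_{k+1}-\nu N_k),\\
\psi(\theta_k-j_k)+n&=\psi(\theta_k)-j_{k+1}+N_{k+1}.
\end{align*}
The first equals $K(s_k+\alpha-j_{k+1})+O(\varepsilon)$, so $\re\theta'\le l+4$ as required. We
absorb the error factors of \eqref{pass} into the exponents by means of the principal logarithm.
Since $\rho^{k+1}\circ f^{t_{k+1}}=\rho\circ f_k^n\circ\rho^k\circ f^{t_k}$, we obtain \eqref{orbit}
for $k+1$, with
\[
\theta_{k+1}=\varphi(\theta_k)-\nu v_k+O(\varepsilon_k),\qquad
\theta_{k+1}+v_{k+1}=\psi(\theta_k)+O(\varepsilon_k).
\]
This is \eqref{pseudo}, and the claim is proved.

Theorem~\ref{passage} also describes the intermediate times. For $t_k+n_*\le n\le t_{k+1}$, the map
$\rho^{k+1}\circ f^n\circ\iota$ takes values in $\Phi^{-1}(B)$, with coordinates
\begin{equation}\label{between}
\xi=\lambda^{\theta_{k+1}-j_{k+1}-(t_{k+1}-n)}\big(1+O(\mu^{N_k})\big),\qquad
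\eta=O(\mu^{\,n-t_k}).
\end{equation}
Every other time is at most $n_*$ steps after some $t_k$. So the iterates of $f$ are uniformly
bounded on $U$, and by Montel's theorem $U$ lies in a Fatou component $\Omega$.

Let $z=\iota(0,0)=E(l,N_0+V(0))$. By Lemma~\ref{normal}, $f(z)=E(\theta,N_0+v)$, where
$(\theta,v)$ is within $O(\mu^{N_0})$ of $(l+1,V(0))=\Psi(1,0)$. Since $(1,0)\in U_0$, we have
$f(z)\in U$ for large $k_0$. An endomorphism of $\PP^2$ maps Fatou components onto Fatou components,
so $f(\Omega)=\Omega$.

\smallskip
\emph{Step 2: the limit maps.} By Lemma~\ref{stable} and Vitali's theorem, $s_k-k\alpha$ converges
locally uniformly to a holomorphic function $S$ on $U_0$. It is not constant, because
$|S-s_0|\le C_0\varepsilon$. The iterates are normal on the connected set $\Omega$. By the identity
principle, a sequence of iterates or of limit maps that converges on $U$ converges locally
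uniformly on all of $\Omega$. Every sequence $n\to\infty$ has a subsequence of one of the following
two kinds, in which $k\to\infty$ through a single residue class mod $4$.

\begin{itemize}
\item[(i)] Both $n-t_k$ and $t_{k+1}-n$ tend to $+\infty$. By \eqref{between}, $f^n\to O_{k+1}$ on
$U$, and hence on $\Omega$.
\item[(ii)] We have $n=t_k+i$ for a fixed integer $i$, and $k\alpha-j_k$ tends to a limit
$a_0\in[0,1]$. Then $\theta_k-j_k\to K(S+a_0)$. Put $a=a_0+i$. We use \eqref{orbit} and \eqref{rec}
if $i\ge0$, and \eqref{between} if $i<0$. They show that $f^n$ converges to a map $h_{k,a}$ with
\begin{equation}\label{hka}
h_{k,a}\circ\iota=\rho^{-k}\big(X(K(S+a)),\,0\big).
\end{equation}
\end{itemize}

Since $\alpha$ is irrational, every residue $k$ and every real $a$ occur in (ii). The map $h_{k,a}$
is not constant, and $h_{k,a}(\Omega)\subset L_k$ by the identity principle. The three relations in
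(b) hold on $U$, by \eqref{hka}, \eqref{XY}, \eqref{rec} and the choice of $n_*$. So they hold on
$\Omega$, and (b) is proved.

It follows from (b) that $f^n(h_{k,a}(z))=h_{k,a+n}(z)\to O_{k+1}$. Also, each orbit in $\Omega$
accumulates at all four saddles, so $\Omega$ meets none of the invariant lines $L_k$. The limit set
lies in these lines, and thus $\Omega$ is non-recurrent. This proves (c).

\smallskip
\emph{Step 3: the time averages.} Fix $z\in\Omega$. By case (i), for every $\beta>0$ there is an
integer $I$ such that
\[
|f^n(z)-O_{k+1}|<\beta\qquad\text{whenever}\quad t_k+I\le n\le t_{k+1}-I .
\]
The remaining times have density zero, since $t_k$ grows exponentially. Hence $\mathsf e_n(z)$ has
the same accumulation points as the averages of the sequence that equals $\delta_{O_{k+1}}$ for
$t_k\le n<t_{k+1}$. For each fixed $i\ge0$,
\[
\frac{t_{k-i}-t_{k-i-1}}{t_k}\longrightarrow(1-\nu^{-1})\,\nu^{-i}\qquad(k\to\infty),
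\]
and these limits sum to $1$. Grouping them by the residue of $i$ mod $4$ gives
$\mathsf e_{t_k}(z)-\omega_k\to0$. For $t_k\le n\le t_{k+1}$ we then have
\[
\mathsf e_n(z)=\frac{t_k}{n}\,\omega_k+\Big(1-\frac{t_k}{n}\Big)\delta_{O_{k+1}}+o(1).
\]
As $k\to\infty$, the set of these ratios $t_k/n$ converges to the interval $[\nu^{-1},1]$. Finally,
$\nu^{-1}\omega_k+(1-\nu^{-1})\delta_{O_{k+1}}=\omega_{k+1}$. This proves (a).
\end{proof}

\subsection{Existence of Polynomial Maps}\label{existence}

It remains to show that the hypotheses of Theorem~\ref{criterion} can be met. We first find the edge
data and then extend them to $\C^2$.

\begin{lem}\label{polypair}
For every sufficiently large integer $D$ there is a locked admissible pair of real polynomials
$(g,m)$ with $\deg g=D>\deg m+3$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{realize} to the functions \eqref{model}. We obtain admissible pairs $(g_0,m_t)$
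with transition functions $(\varphi_0+t,\psi_0)$. All of them are holomorphic near the closure of
one thin rectangle $W$. Let $G(g,m)=c(\varphi,\psi)$, where $\varphi,\psi$ are the transition
functions of $(g,m)$. By Lemma~\ref{cont} and Proposition~\ref{kam}, $G$ is defined and continuous
on an open ball $\mathcal B\subset\mathcal A(W)$ about $(g_0,m_0)$. Every zero of $G$ is a locked
pair, and $G(g_0,m_t)=-t$ for small $t$. Fix a small $t>0$.

The functions $m_{\pm t}$ and $g_0$ are uniform limits on $W$ of real polynomials satisfying
\eqref{ends}. To see this, subtract an interpolating polynomial, divide by $x(1-x)$ or by
$x^2(1-x)^2$ respectively, and apply Runge's theorem. So there are real polynomials $g,m^+,m^-$ with
\[
(g,m^\pm)\in\mathcal B,\qquad G(g,m^+)<0<G(g,m^-).
\]
Let $D$ exceed $\deg g$ and $\deg m^\pm+3$. Adding a very small multiple of $x^{D-2}(1-x)^2$ to $g$
preserves these properties and makes $\deg g=D$. The ball is convex, so $G(g,m)=0$ for some $m$ on
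the segment between $m^-$ and $m^+$.
\end{proof}

\begin{lem}\label{extend}
Let $(g,m)$ be an admissible pair of polynomials, and suppose that $D=\deg g$ is odd and exceeds
$\deg m+3$. Then $(g,m)$ are the edge data of a regular real polynomial map of degree $D$.
\end{lem}

\begin{proof}
Define polynomials $A_1,A_2$ by
\[
g(x)=x+x(1-x)A_1(x),\qquad A_2(y)=m(1-y)-(1-y)\lambda-y\mu .
\]
By \eqref{ends}, $A_1(0)=\lambda-1$, $A_1(1)=1-\mu$ and $A_2(0)=A_2(1)=0$. Put
\begin{gather*}
A(x,y)=(1-y)A_1(x)-yA_1(1-x)+(1-x)A_2(y)-xA_2(1-y),\\
F(x,y)=x+x(1-x)A(x,y),\qquad f(x,y)=\big(F(x,y),\,F(y,1-x)\big).
\end{gather*}
We have $A(1-x,1-y)=-A(x,y)$. Hence $F(1-x,1-y)=1-F(x,y)$, which says that $f$ commutes with $\rho$.
Also $A(x,0)=A_1(x)$ and $1+A(0,y)=m(1-y)$. Thus $f_k=f$ has the form \eqref{form}.

The degree $D-2$ of $A_1$ is odd, so $A_1(x)+A_1(1-x)$ has degree at most $D-3$. The terms of $A$
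that contain $A_2$ have degree less than $D-2$. Therefore $f$ has degree $D$, and its homogeneous
part of that degree is
\[
\big(x^{D-1}(c_1x+c_2y),\ y^{D-1}(c_1y-c_2x)\big),\qquad c_1,c_2\in\R,\quad c_1\ne0 .
\]
At a zero of this map, $x=0$ implies $y=0$, and conversely. If $xy\neq0$, both linear factors would
have to vanish, which is impossible because $c_1^2+c_2^2\neq0$. So $f$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large odd $D$, Lemmas~\ref{polypair} and~\ref{extend} give a regular real polynomial map of
degree $D$ with locked admissible edge data. Theorem~\ref{criterion} applies to it.
\end{proof}

\begin{rem}
The symmetry of $f$ is not needed. Let $G_1,G_2$ be arbitrary complex polynomials of degree at most
$D-7$. Adding
\[
x(1-x)y(1-y)\,\big(x(1-x)G_1,\ y(1-y)G_2\big)
\]
to $f$ changes neither its edge data nor its part of top degree. So a component with properties
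(a)--(c) exists for every map in a complex affine space of dimension $(D-5)(D-6)$. The space of all
polynomial maps of degree at most $D$ has dimension $(D+1)(D+2)$.
\end{rem}

\section{Conclusion}

We have shown that a dissipative cycle of hyperbolic saddles can attract an invariant Fatou
component of an endomorphism of $\PP^2$, and that every orbit of this component has historic
behavior. The same happens in $\PP^d$ for every $d>2$: Step~3 applies unchanged to the Fatou
component of $(f(x,y),z_3^D,\dots,z_d^D)$ that contains $\Omega\times\{0\}$. A classification of
periodic Fatou components in higher dimension must therefore allow for components whose limit sets
carry only hyperbolic invariant measures.

Our construction gives no explicit value of the degree $D$, and it makes no claim about periodic
points outside the limit set. It also relies on invariant lines, which H\'enon maps do not have. It
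does not decide whether a periodic Fatou component of a weakly dissipative H\'enon map can have
historic behavior.

\appendix
\section{Persistence of the Rotation Curve}

Proposition~\ref{kam} is a dissipative KAM statement of a familiar kind; compare \cite{CCL}. We give
a full proof, adapting the Newton scheme of Levi and Moser \cite{LM}.

\begin{proof}[Proof of Proposition~\ref{kam}]
For a function $u$ we write $u_\pm(s)=u(s\pm\alpha)$. For $K\in\id+H_b$ and $c\in\R$ consider the
periodic function
\[
\mathcal E(K,c)=K_+-\varphi(K)-\nu K+\nu\psi(K_-)-c .
\]
If $\mathcal E(K,c)=0$ and $K'>0$, then $(K,\psi(K_-)-K)$ is a rotation curve of the map attached to
$(\varphi+c,\psi)$. Put
\[
\kappa=\nu\psi'(K_-)\,K'_-/K'_+,\qquad \mathcal Tw=\kappa\,w_- .
\]

The rotation by $\alpha$ is uniquely ergodic, so by \eqref{neg} there is an integer $q$ with
$\prod_{j=1}^{q}\nu\psi_0'(s-j\alpha)<1/4$ for all real $s$. We can therefore choose
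$b_0,\delta_0\in(0,\min(r,1)/4)$ with the following property. Suppose that $(\varphi,\psi)$ is
$\delta_0$-close to $(\varphi_0,\psi_0)$, that $b\le b_0$, and that
\begin{equation}\label{good}
\|K-\id\|_b+\|K'-1\|_b\le\delta_0 .
\end{equation}
Then $\kappa>0$ on $\R$, and
\begin{equation}\label{prod}
\Big\|\prod_{j=0}^{q-1}\kappa(\cdot-j\alpha)\Big\|_b\le\frac12 .
\end{equation}
Such a $K$ takes values in $\{|\im\theta|<r/2\}$, where the first two derivatives of $\varphi$ and
$\psi$ are uniformly bounded. By \eqref{prod}, the operator
$(I-\mathcal T)^{-1}=\sum_{j\ge0}\mathcal T^j$ is uniformly bounded on $H_b$. Below, $C$ denotes
constants that are independent of $b$, $K$, $c$, $\varphi$ and $\psi$.

\smallskip
\emph{One step.} Suppose that \eqref{good} holds, and write $\mathcal E=\mathcal E(K,c)$. Define
\[
w_1=(I-\mathcal T)^{-1}\frac1{K'_+},\qquad w_2=(I-\mathcal T)^{-1}\frac{\mathcal E}{K'_+},\qquad
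\tilde c=\frac{\int_0^1w_2}{\int_0^1w_1},\qquad w=\tilde c\,w_1-w_2 .
\]
Since $\kappa>0$, we have $w_1\ge1/K'_+\ge1/2$ on $\R$. Hence
$|\tilde c|+\|w\|_b\le C\|\mathcal E\|_b$. The function $w$ has mean zero, so \eqref{cohom} gives $u$
with $u_+-u=w$. Put
\[
\hat K=K+K'u,\qquad \hat c=c+\tilde c .
\]
By \eqref{cohom} and the Cauchy estimates, for $0<d<b$,
\begin{equation}\label{step1}
\|\hat K-K\|_{b-d}+\|\hat K'-K'\|_{b-d}+|\hat c-c|\le Cd^{-3}\|\mathcal E\|_b .
\end{equation}
We have $\mathcal E'=K'_+-(\varphi'(K)+\nu)K'+\nu\psi'(K_-)K'_-$. The part of
$\mathcal E(\hat K,\hat c)-\mathcal E$ that is linear in $(u,\tilde c)$ is therefore
\begin{align*}
&K'_+u_+-(\varphi'(K)+\nu)K'u+\nu\psi'(K_-)K'_-u_--\tilde c\\
&\qquad=\mathcal E'u+K'_+w-\nu\psi'(K_-)K'_-w_--\tilde c\\
&\qquad=\mathcal E'u+K'_+\,(I-\mathcal T)w-\tilde c\ =\ \mathcal E'u-\mathcal E .
\end{align*}
If $\hat K$ satisfies \eqref{good} on the strip of half-width $b-d$, Taylor's formula now gives
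\begin{equation}\label{step2}
\|\mathcal E(\hat K,\hat c)\|_{b-d}\le\|\mathcal E'u\|_{b-d}+C\|u\|_{b-d}^2
\le Cd^{-4}\|\mathcal E\|_b^2 .
\end{equation}

\smallskip
\emph{Iteration.} Start from $K_0=\id$ and $c_0=0$. At the $n$-th step use $d_n=2^{-n-2}b_0$ and
$b_{n+1}=b_n-d_n$, so that $b_n$ decreases to $b_0/2$. Let
$\epsilon_n=\|\mathcal E(K_n,c_n)\|_{b_n}$. By \eqref{model}, $\epsilon_0=0$ at
$(\varphi_0,\psi_0)$, so $\epsilon_0$ is uniformly small on a small neighborhood $\mathcal U$.

For a fixed constant $C_1$, the $n$-th correction in \eqref{step1} is at most $C_18^n\epsilon_n$, and
\eqref{step2} reads $\epsilon_{n+1}\le C_116^n\epsilon_n^2$. Choose $\mathcal U$ so that
$16C_1\epsilon_0\le\delta_0$. By induction, $\epsilon_n\le16^{-n}\epsilon_0$, the corrections sum to
at most $2C_1\epsilon_0<\delta_0$, and \eqref{good} holds at every step. So $(K_n,c_n)$ converges,
uniformly on $\mathcal U$, to a solution of $\mathcal E(K,c)=0$ that satisfies \eqref{good} with
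$b=b_0/2$. By \eqref{prod},
\[
\int_0^1\log\big(\nu\psi'(K(s))\big)\,ds=\int_0^1\log\kappa(s)\,ds\le-\frac{\log2}{q}<0 ,
\]
so the rotation curve is attracting.

Each $(K_n,c_n)$ depends continuously on $(\varphi,\psi)$, and hence so does the uniform limit $c$.
For $(\varphi_0+t,\psi_0)$ the initial error is the constant $-t$. The first step then gives
$\tilde c=-t$ and $w=0$, after which the error vanishes. Thus $c(\varphi_0+t,\psi_0)=-t$.
\end{proof}

\end{document}
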